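\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\mspec}{mspec}
\DeclareMathOperator{\hca}{hca}
\DeclareMathOperator{\vol}{vol}

\title{Dirichlet Spectrum from Exit Time Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a precompact domain with smooth boundary in a complete
Riemannian manifold. Theorems of McDonald and Meyers state that the
integrated exit time moments of Brownian motion determine the Dirichlet
eigenvalues which contribute to the heat content, the heat content
asymptotics and, for a generic Euclidean domain, the whole Dirichlet
spectrum. We give short proofs of all three. The first two follow from
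one explicit formula, proved using the inequality $ye^{1-y}\le 1$. The
third follows from one application of Green's formula, which yields the
generic simplicity of the spectrum at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a domain (a connected open set) with compact closure and
smooth nonempty boundary in a complete Riemannian manifold $(M,g)$.
Write $\spec(D)$ for the list $0<\lambda_1\le\lambda_2\le\cdots$ of
Dirichlet eigenvalues of $-\Delta$, repeated according to multiplicity.
We give short proofs of the three theorems of McDonald and Meyers
\cite{MM} which describe how much of $\spec(D)$, and of the heat flow in
$D$, can be read from the exit time of Brownian motion. We first fix
notation.

Let $\tau$ be the first exit time from $D$ of Brownian motion with
generator $\frac12\Delta$, and let $\mathrm P^x$ and $\mathrm E^x$ denote
probability and expectation for paths starting at $x$. The process
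killed at time $\tau$ has the Dirichlet heat semigroup $e^{t\Delta/2}$ as
its transition semigroup. The \emph{heat content} of $D$ is therefore
\begin{equation}\label{q}
q(t)=\int_D e^{t\Delta/2}1\,dg=\int_D \mathrm P^x(\tau>t)\,dg .
\end{equation}
Van den Berg and Gilkey \cite{BG} showed that
$q(t)\simeq\sum_{n\ge0}q_nt^{n/2}$ as $t\to0$. We write
$\hca(D)=\{q_n\}_{n\ge0}$. The \emph{moment spectrum} is the sequence
\begin{equation}\label{A}
\mspec(D)=\{A_n\}_{n\ge0},\qquad A_n=\int_D\mathrm E^x[\tau^n]\,dg .
\end{equation}
For $\lambda>0$, let $a_\lambda^2$ be the squared $L^2$ norm of the
orthogonal projection of the constant function $1$ onto the Dirichlet
eigenspace $\ker(\Delta+\lambda)$. It is zero when $\lambda$ is not an
eigenvalue. Put
\[
\spec^*(D)=\{\lambda>0: a_\lambda^2\neq0\}.
\]
We prove the first theorem of \cite{MM} in an explicit form.

\begin{theorem}\label{T1}
For every $\lambda>0$,
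\begin{equation}\label{inv}
a_\lambda^2=\lim_{N\to\infty}\;e^N\sum_{j=0}^\infty\frac{(-N)^j}{j!}
\Big(\frac\lambda2\Big)^{N+j}\frac{A_{N+j}}{(N+j)!}.
\end{equation}
In particular, $\mspec(D)=\mspec(D')$ implies $\spec^*(D)=\spec^*(D')$.
\end{theorem}

The proof in \cite{MM} uses a hierarchy of Poisson problems and
Carleman's theorem on the Stieltjes moment problem. The simplest earlier
proof we know is that of Colladay, Langford and McDonald
\cite[Theorem 3.1]{CLM}. It is elementary and inductive: one finds the
lowest eigenvalue by a root test, finds its weight by a second limit,
subtracts its contribution, and repeats. Formula \eqref{inv} replaces
this induction by a single limit, which treats every $\lambda$ alike and
makes no reference to the eigenvalues below it. The kernel
$(ye^{1-y})^N$ behind the formula is classical. It is the one Widder
uses to recover the jumps of a function from its Laplace--Stieltjes
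transform (cf.\ \cite[Chapter VII]{W}), although we need no result from
that theory. The second theorem of \cite{MM} is an immediate consequence.

\begin{theorem}\label{T2}
The sequence $\mspec(D)$ determines $q(t)$ for all $t$, and hence
determines $\hca(D)$.
\end{theorem}

For the last theorem, fix $d\ge2$ and $m\ge3$, and let $\B$ be the space
of bounded $C^m$ domains in $\R^d$ with the $C^m$ topology. A property is
\emph{generic} if it holds outside a countable union of nowhere dense
subsets of $\B$.

\begin{theorem}\label{T3}
For generic $D\in\B$, every Dirichlet eigenvalue is simple and belongs
to $\spec^*(D)$. Thus, for generic $D$, $\mspec(D)$ determines
$\spec(D)$.
\end{theorem}

This is the hardest of the three, and the one where the saving is
largest. The argument in \cite{MM} has a gap in its transversality step,
as Boulard \cite{B} points out. The generic nonvanishing of eigenfunction
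means was later posed as a question by Steinerberger and Venkatraman
\cite{SV}, and we know of two complete proofs. One is implicit in work of
Chitour, Coron and Garavello \cite{CCG} (cf.\ the account in \cite{B});
the other is in \cite{B}. Both work among domains where the eigenvalue is
simple, and so rest on the generic simplicity theorem of Micheletti
\cite{Mi} and Uhlenbeck \cite{U}. Both then differentiate the
eigenfunction with respect to the domain and reach an overdetermined
problem. This is excluded in \cite{CCG} by a slicing argument, and in
\cite{B} by the Kinderlehrer--Nirenberg regularity theorem together with
a proof that analytic boundaries are meager.

Our proof needs no simplicity theorem, no differentiability of
eigenvalues or eigenfunctions with respect to the domain, and no free
boundary regularity. A multiple eigenspace always contains a nonzero
function of mean zero, so it is enough to rule out such functions, and a
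single boundary identity does this for all multiplicities at once. Three
of the ideas are borrowed. The auxiliary equation
$\Delta v+\lambda v=\text{const}$ and the boundary product
$\partial_\nu u\,\partial_\nu v$ come from the earlier proofs
(cf.\ \cite[Section 2]{B}). Passing to a domain where a multiplicity is
minimal is a familiar device in genericity arguments (cf.\ \cite{H}).
Finally, it is known that the derivatives of a solution of Schiffer's
overdetermined problem are Dirichlet eigenfunctions
(cf.\ \cite[Lemma 7.1]{S}).

Our last step uses translations of $\R^d$. We do not treat the extension
of Theorem \ref{T3} to manifolds, which is mentioned without proof in
\cite{MM}.

\section{Heat content and exit time moments}

In this section and the next, sums over $\mu$ run over the distinct
Dirichlet eigenvalues of $D$. Expanding the constant function in
eigenfunctions, we obtain from \eqref{q}
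\begin{equation}\label{qs}
q(t)=\sum_\mu a_\mu^2e^{-\mu t/2},\qquad \sum_\mu a_\mu^2=\vol(D).
\end{equation}
For $n\ge1$ we have
$\mathrm E^x[\tau^n]=\int_0^\infty nt^{n-1}\mathrm P^x(\tau>t)\,dt$.
All terms being nonnegative, we may integrate over $D$ and then term by
term. This gives the known identity (cf.\ \cite{MM}, \cite{CLM})
\begin{equation}\label{As}
A_n=\int_0^\infty nt^{n-1}q(t)\,dt
=n!\sum_\mu a_\mu^2\Big(\frac2\mu\Big)^n .
\end{equation}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $y_\mu=\lambda/\mu$. By \eqref{As}, the expression under the limit in
\eqref{inv} equals
\[
e^N\sum_{j=0}^\infty\frac{(-N)^j}{j!}\sum_\mu a_\mu^2\,y_\mu^{N+j}
=\sum_\mu a_\mu^2\,\big(y_\mu e^{1-y_\mu}\big)^N .
\]
The sums may be exchanged because $0<y_\mu\le\lambda/\lambda_1$ and
$\sum a_\mu^2<\infty$. For $y>0$ we have $0<ye^{1-y}\le1$, with equality
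only at $y=1$. By dominated convergence, the right side tends to
$a_\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Substitute \eqref{inv} into \eqref{qs}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

A base of neighborhoods of $D\in\B$ is formed by the sets of domains
$\Phi(D)$, where $\Phi$ is a $C^m$ diffeomorphism of $\R^d$ with
$\|\Phi-I\|_{C^m}<\epsilon$. With this topology $\B$ is a Baire space
(cf.\ \cite{H}), so generic properties hold on dense sets. Sections 2
and 3 apply without change to $D\in\B$.

Fix $k\ge1$. For $D\in\B$ write $\lambda=\lambda_k(D)$, and define
\begin{align*}
Z(D)&=\Big\{u\in H^1_0(D):\ \Delta u+\lambda u=0,\ \int_Du=0\Big\},\\
W(D)&=\big\{v\in H^1_0(D):\ \Delta v+\lambda v\text{ is constant}\big\}.
\end{align*}
By standard elliptic regularity \cite[Chapters 6 and 8]{GT}, the elements
of $W(D)$ lie in $H^3(D)\cap C^1(\overline D)$. Orthogonality refers to
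$L^2(D)$, and $\nu$ is the outward unit normal. We will show that $Z(D)=0$
on an open dense set.

We recall that \emph{if $u$ is a nonzero Dirichlet eigenfunction, then
$\partial_\nu u\ne0$ on a dense subset of $\partial D$.} Indeed, suppose
$\partial_\nu u=0$ on $B\cap\partial D$, where $B$ is a ball centered on
$\partial D$. The extension of $u$ by zero is then a weak solution of the
eigenvalue equation in the connected open set $D\cup B$. It is therefore
real analytic there. It vanishes on $B\setminus\overline D$, so $u=0$.

\begin{lemma}\label{L1}
Let $D_j=\Phi_j(D)\to D$, with $\epsilon_j=\|\Phi_j-I\|_{C^1}\to0$. Then
$\lambda_k(D_j)=\lambda_k(D)+O(\epsilon_j)$. Given an orthonormal
$r$-tuple in each $Z(D_j)$, a subsequence of their pullbacks by $\Phi_j$
converges in $L^2(D)$ to an orthonormal $r$-tuple in $Z(D)$. In
particular, $\dim Z\le\dim Z(D)$ near $D$.
\end{lemma}

\begin{proof}
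Pullback by $\Phi_j$ changes Dirichlet integrals and $L^2$ norms by
factors $1+O(\epsilon_j)$, so the first claim follows from the min-max
principle. The pullbacks of the given eigenfunctions are thus bounded in
$H^1_0(D)$. By Rellich's theorem, a subsequence converges weakly in
$H^1_0(D)$ and strongly in $L^2(D)$. The weak eigenvalue equation, the
vanishing of the mean and the orthonormality all pass to the limit.
\end{proof}

\begin{lemma}\label{L2}
Suppose $\dim Z$ is constant near $D$. If $u\in Z(D)$ and $v\in W(D)$ are
orthogonal, then $\partial_\nu u\,\partial_\nu v=0$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $X\in C_c^\infty(\R^d,\R^d)$, $\Phi_t=I+tX$ and $D_t=\Phi_t(D)$.
Since the dimension is constant, Lemma \ref{L1} shows that, along some
sequence $t\to0$, pullbacks of orthonormal bases of $Z(D_t)$ converge to
a basis of $Z(D)$. Along this sequence we may therefore choose
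$u_t\in Z(D_t)$ with $u_t\circ\Phi_t\to u$ in $L^2(D)$.

Let $c$ be the constant $\Delta v+\lambda v$, and put
$v_t=v\circ\Phi_t^{-1}\in H^2(D_t)\cap H_0^1(D_t)$. Because $u_t$ is an
eigenfunction of mean zero,
\begin{equation}\label{test}
\int_{D_t}u_t\,(\Delta v_t+\lambda v_t-c)
=\big(\lambda-\lambda_k(D_t)\big)\int_{D_t}u_tv_t=o(t).
\end{equation}
Here the first factor is $O(t)$ by Lemma \ref{L1}, and the second tends
to $\int_Duv=0$.

Put $\psi=X\cdot\nabla v$. Since $\Phi_t^{-1}=I-tX+O(t^2)$ in $C^2$, the
chain rule gives, in $L^2(D)$,
\begin{align*}
(\Delta v_t+\lambda v_t-c)\circ\Phi_t
&=-t\Big(2\sum_{i,l}\partial_iX_l\,\partial_i\partial_lv
+\Delta X\cdot\nabla v\Big)+O(t^2)\\
&=-t\,(\Delta\psi+\lambda\psi)+O(t^2),
\end{align*}
where the second line uses $\nabla\Delta v=-\lambda\nabla v$. Change
variables in \eqref{test}, divide by $t$, and let $t\to0$. By Green's
formula, and because $\nabla v=(\partial_\nu v)\nu$ on $\partial D$,
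\[
0=-\int_Du\,(\Delta\psi+\lambda\psi)
=\int_{\partial D}\psi\,\partial_\nu u
=\int_{\partial D}(X\cdot\nu)\,\partial_\nu u\,\partial_\nu v .
\]
As $X$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{T4}
For each $k$, the set $\{D\in\B:Z(D)=0\}$ is open and dense.
\end{theorem}

\begin{proof}
The set is open by Lemma \ref{L1}. Given a nonempty open subset of $\B$,
choose $D$ in it with $\dim Z(D)$ minimal. By Lemma \ref{L1}, $\dim Z$ is
constant near $D$. Suppose that $Z(D)$ contains some $u\ne0$. Since
$\partial_\nu u\neq0$ on a dense subset of $\partial D$, Lemma \ref{L2}
gives
\begin{equation}\label{key}
v\in W(D),\quad v\perp u\qquad\Longrightarrow\qquad
\nabla v=0\ \text{ on }\partial D.
\end{equation}

There is a nonzero $v\in W(D)$ orthogonal to $u$. If $\lambda$ is
multiple, take an eigenfunction. If $\lambda$ is simple, then $1$ is
orthogonal to its eigenspace, and the Fredholm alternative provides a
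solution $v\perp u$ of $\Delta v+\lambda v=1$ in $H^1_0(D)$.

Since $d\ge2$, we can choose a unit vector $e$ such that
$w=e\cdot\nabla v$ is orthogonal to $u$. We have $\Delta w+\lambda w=0$,
and $w=0$ on $\partial D$ by \eqref{key}. Thus $w\in W(D)$, and a second
application of \eqref{key} gives $\nabla w=0$ on $\partial D$. No nonzero
eigenfunction has this property, so $w=0$. Then $v$ is constant along
every segment in $D$ parallel to $e$. Each such segment extends to
$\partial D$, where $v$ vanishes. Hence $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Theorem \ref{T4} for every $k$. For generic $D$, the functional
$u\mapsto\int_Du$ is then injective on every Dirichlet eigenspace. So
each eigenspace has dimension one and is not orthogonal to $1$. It
follows that $\spec(D)$ is the set $\spec^*(D)$ listed in increasing
order, and this set is determined by $\mspec(D)$ by Theorem \ref{T1}.
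\end{proof}

\end{document}
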